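\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title[Conjugation on the Cohomology of Bianchi Groups]{On Complex Conjugation and the Cohomology of Bianchi Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the trace of complex conjugation on the Eisenstein cohomology of principal congruence subgroups of Bianchi groups without using Eisenstein series or Sczech cocycles. In degree two we recover a formula of \c{S}eng\"un and T\"urkelli. Their formula in degree one turns out to be incorrect, and we prove the correct one under the same hypotheses. Their asymptotic lower bounds for cuspidal cohomology remain true, and we prove them for every class number.
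\end{abstract}

\maketitle

\section{Introduction}

Let $\OO$ be the ring of integers of an imaginary quadratic field. Cusp forms over this field appear in the cohomology of the Bianchi group $\SL(\OO)$ and of its congruence subgroups, but no formula is known for the dimension of the cuspidal cohomology. Upper bounds are given in \cite{CE,FGT,Marshall}. Lower bounds come from base change, as in \cite{FGT}, or from the method of Harder \cite{Harder75} and Rohlfs \cite{Rohlfs78,Rohlfs85}; see also \cite{KS}. In this method one reads off the Lefschetz number of complex conjugation from its fixed points, and then removes the traces on the Eisenstein cohomology.

\c{S}eng\"un and T\"urkelli \cite{ST} applied the method to principal congruence subgroups. Their main results are formulas for the two Eisenstein traces and the resulting lower bounds. In degree two they use Shapiro's lemma and treat split and inert primes separately. In degree one they use Sczech's cocycles \cite{Sczech}, Ito's description of these as periods of analytically continued Eisenstein series \cite{Ito1}, and Ito's conjugation formula \cite{Ito2}. Banerjee and Vishwakarma \cite{BV} adapt this work to $\Gamma_1(N)$.

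Here we give a more elementary treatment of all three results. One statement has to change: \emph{the degree one formula \cite[Theorem 1.3]{ST} is false except at level $2$}. We prove a corrected formula in its place, and locate the error in Remark \ref{rem_error}.

The point of our argument in degree one is that no cohomology class needs to be constructed. We study the boundary cycles that bound in the manifold. Hecke operators show that they are described by a single function on $\OO/N\OO$, and one obvious cycle, the boundary of the modular curve, determines enough of this function to give the trace. The main inputs are Poincar\'e duality and Dirichlet's theorem for ray classes. The use of duality together with relations coming from $\SL(\Z)$ goes back to Serre's treatment of level one \cite{Serre}. Our operator $A$ plays the role of the intertwining operator in Harder's description of Eisenstein cohomology as a Hecke module \cite{Harder87}, but none of that theory is used.

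Section \ref{sec_lef} deals with cusps and fixed points, Section \ref{sec_eis} with the Eisenstein traces, and Section \ref{sec_bounds} with the lower bounds.

\subsection{Set-up}
Let $K$ be an imaginary quadratic field of discriminant $D<-4$, as in \cite{ST}, so that $\OO^\times=\{\pm1\}$. Let $h$ be its class number and $t$ the number of primes dividing $D$. Write $\OO=\Z+\Z\omega$ with $\omega-\bar\omega=\sqrt D$. Throughout, $N$ is a positive integer prime to $D$, and
\[
R=\OO/N\OO,\qquad R_0=\Z/N\Z\subset R,\qquad G=\SL(R).
\]
As $\sqrt D$ is a unit of $R$, the subring fixed by conjugation is $R_0$. Let $V\subset R^2$ be the set of primitive column vectors, that is, those whose entries generate $R$. Put
\[
M=V\cap R_0^2,\qquad J=|M|=N^2\prod_{p\mid N}(1-p^{-2}).
\]

Let $\Gamma=\Gamma(N)$ be the kernel of the surjection $\SL(\OO)\to G$. Let $\HH$ be hyperbolic $3$-space and $X$ the Borel--Serre compactification of $\Gamma\backslash\HH$, whose boundary has one torus for each cusp. Traces in $\Gamma$ are congruent to $2$ modulo $N^2$. Hence $\Gamma$ is torsion-free for $N\geq3$, and its torsion elements are $\pm1$ for $N=2$. So $X$ is a compact oriented manifold for $N\ge2$. For $N=1$ it is an orbifold, for which Poincar\'e duality over $\C$ still holds.

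Let $E_k=\mathrm{Sym}^k\C^2$ and $E=E_{k,k}=E_k\otimes E_k$, on which a matrix $g$ acts as $g\otimes\bar g$. We write $H^i_{cusp}(\Gamma,E)$ for the kernel and $H^i_{Eis}(\Gamma,E)$ for the image of the restriction $H^i(X,E)\to H^i(\partial X,E)$. Put $\delta=\dim E^\Gamma$, which is $1$ for $k=0$ and $0$ otherwise.

Complex conjugation $\sigma$ acts on $\Gamma$ entrywise, on $\HH$ as the reflection in the plane over $\R$, and on $E$ by exchanging the factors. It reverses the orientation of $X$ and acts on all these cohomology groups. So does its composite $\tau$ with $\beta=\diag(-1,1)$.

\subsection{Summary of Results}
The first theorem is \cite[Theorem 1.2]{ST}.

\begin{theorem}\label{thm_two}
For all $k\geq 0$ we have $\tr(\sigma\mid H^2_{Eis}(\Gamma(N),E_{k,k}))=-2^{t-1}J+\delta$.
\end{theorem}

The second replaces \cite[Theorem 1.3]{ST}, where the trace is stated to be $-(p^2+1)$ for $n=1$ and $-(p^{2n}-p^{2n-2})$ for $n>1$.

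\begin{theorem}\label{thm_one}
Suppose that $h=1$, that $p$ is inert in $K$, and that $n\geq1$. Then
\[
\tr(\sigma\mid H^1_{Eis}(\Gamma(p^n),\C))=
\begin{cases}
-2&\text{if $p$ is odd},\\
-5&\text{if $p=2$ and $n=1$},\\
-8&\text{if $p=2$ and $n>1$}.
\end{cases}
\]
\end{theorem}

The third contains \cite[Corollary 1.4]{ST}, where the growth in $n$ is stated for $h=1$ and $p$ inert. Let $d(N)$ be the number of divisors of $N$.

\begin{theorem}\label{thm_bounds}
\leavevmode
\begin{enumerate}
\item For all $N\geq3$ prime to $D$ and all $k\geq0$,
\[
\dim H^1_{cusp}(\Gamma(N),E_{k,k})\geq \tfrac1{20}(k+1)N^3-2h\,d(N)N^{5/2}.
\]
\item Let $p$ be unramified in $K$. Then $\dim H^1_{cusp}(\Gamma(p^n),E_{k,k})\gg k$ as $k\to\infty$ with $n\geq1$ fixed, and $\dim H^1_{cusp}(\Gamma(p^n),\C)\gg p^{3n}$ as $n\to\infty$.
\item If $h=1$ and $N=p^n$ with $p$ odd and inert and $n\geq 1$, then
\[
\dim H^1_{cusp}(\Gamma(N),\C)\geq 2+\tfrac1{12}(N-6)J.
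\]
\end{enumerate}
\end{theorem}

The bound in (3) is twice the genus of the modular curve of level $N$. Parts (1) and (2) do not depend on Theorem \ref{thm_one}. The growth in $k$ can also be deduced from the level one bound of \cite{FGT}. We do not need the exact Lefschetz numbers used in \cite{ST}, and we do not revisit the application to $\GL(\OO)$ given there.

\section{Cusps and Lefschetz numbers}\label{sec_lef}

\subsection{The cusps}
For column vectors $x,y$ put $[x,y]=x_1y_2-x_2y_1$, and let $u_x(z)$ be the unipotent map $y\mapsto y+z[x,y]x$. Then
\begin{equation}\label{eq_u}
g\,u_x(z)g^{-1}=u_{gx}(z/\det g),\qquad u_{\lambda x}(z)=u_x(\lambda^2z),\qquad \overline{u_x(z)}=u_{\bar x}(\bar z).
\end{equation}

Choose an integral ideal $\fa$ prime to $N$ in each ideal class. By genus theory, exactly $2^{t-1}$ classes are fixed by conjugation, and each of them contains a product of ramified primes. In these classes we take $\fa=\bar\fa$. Let $P_\fa$ be the set of vectors whose entries generate $\fa$. Each line in $K^2$ meets exactly one $P_\fa$, in a pair $\pm x$.

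Reduction modulo $N$ is a bijection $\Gamma\backslash P_\fa\to V$. Indeed, $\SL(\OO)$ is transitive on both $P_\fa$ and $V$, and the stabilizer $u_x(R)$ of $x \bmod N$ in $G$ lifts to $u_x(\OO)$, which fixes $x$. Thus \emph{the cusps form $h$ copies of the $G$-set $V/\pm1$. Conjugation preserves $2^{t-1}$ of the copies, and acts on each of these by $x\mapsto\bar x$.}

\subsection{Lefschetz numbers}
For $\rho\in\{\sigma,\tau\}$ put $L(\rho)=\sum_i(-1)^i\tr(\rho\mid H^i(X,E))$. The fixed points of $\sigma$ were classified by Rohlfs \cite{Rohlfs78}, but the following inequality is all we need.

\begin{proposition}\label{prop_lef}
If $N\geq3$, then $L(\sigma)\leq-(k+1)NJ/6$. If $N=2$, then $L(\tau)\leq-(k+1)$.
\end{proposition}

\begin{proof}
Let $\rho=\sigma$ if $N\geq3$ and $\rho=\tau$ if $N=2$. The Hopf trace formula for an equivariant triangulation of $X$ gives $L(\rho)=\sum_F\chi(F)\tr(\rho\mid E_F)$. Here $F$ runs over the components of the fixed set $X^\rho$, and $E_F$ is the fibre of the local system at a point of $F$.

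Lift such a point to $\HH$. The lift of $\rho$ that fixes it comes from an antilinear map $x\mapsto g\bar x$, with $g\in\Gamma$ if $N\geq 3$ and $g\in\Gamma\beta$ if $N=2$. Its square $g\bar g\in\Gamma$ has a fixed point, so $g\bar g=1$, unless $N=2$ and $g\bar g=-1$. In the latter case $D$ is odd and $\det g=-1$. The equation $\bar g=-g^{-1}$ then forces $g=\left(\begin{smallmatrix}a&b\\c&\bar a\end{smallmatrix}\right)$ with $b,c\in\Z\sqrt D$, so $a^2=-1$ in $\OO/\sqrt D\,\OO=\Z/D\Z$. This is impossible, as $|D|\equiv3\pmod 4$.

Hence $g\bar g=1$. The map $x\mapsto g\bar x$ therefore fixes a basis of $\C^2$, and it acts on $\HH$ as a reflection in a plane. On $E$ it acts by $Q\otimes Q'\mapsto gQ'\otimes\bar gQ$, with trace $\tr(g\bar g\mid E_k)=k+1$. So $L(\rho)=(k+1)\sum_F\chi(F)$. The interior of each $F$ is a hyperbolic surface of finite area, so every $\chi(F)$ is negative. Since $X^\rho$ is not empty, this settles $N=2$.

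For $N\geq3$, the plane over $\R$ gives a component $F_0$. It is the modular curve of $\Gamma\cap\SL(\Z)$, with $\chi(F_0)=-|\SL(R_0)|/12=-NJ/12$ and with cusps $M/\pm1$. The element $s=\diag(\sqrt D,1/\sqrt D)$ of $G$ satisfies $\bar s=-s$, so it commutes with $\sigma$ on $X$. Thus $sF_0$ is also a component. It differs from $F_0$ because $\bar x=-x\neq x$ for $x\in sM$.
\end{proof}

\section{Traces on the Eisenstein cohomology}\label{sec_eis}

\subsection{Trace on $H^2_{Eis}$}
The fundamental group of the torus at $x\in P_\fa$ consists of the $u_x(z)$ with $z$ in a lattice. The corresponding pairs $(z,\bar z)$ are Zariski dense in $\C^2$, so the invariants in $E$ form the line spanned by $x^k\otimes\bar x^k$. Also, $E$ has a nondegenerate bilinear form invariant under $\SL(\C)$ and $\sigma$, the tensor square of the invariant form on $E_k$. By duality and the vanishing of the Euler characteristic, each torus has cohomology of dimensions $1,2,1$.

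\begin{proof}[Proof of Theorem \ref{thm_two}]
The vector $x^k\otimes\bar x^k$ does not depend on the sign of $x$, and its formation commutes with $\Gamma$ and $\sigma$. So the trace of $\sigma$ on $H^0(\partial X,E)$ is the number of fixed cusps. The number of fixed points on $V/\pm1$ is
\[
\tfrac12\bigl(\#\{x\in V:\bar x=x\}+\#\{x\in V:\bar x=-x\}\bigr)=\tfrac12\bigl(|M|+|\sqrt D\,M|\bigr)=J.
\]
(This includes $N\leq2$, where $-1$ acts trivially and the two sets coincide.) Since $\sigma$ reverses orientation, its trace on the dual space $H^2(\partial X,E)$ is $-2^{t-1}J$. The quotient of this space by $H^2_{Eis}$ is $H^3(X,\partial X,E)$, which is dual to $E^\Gamma$ and has trace $-\delta$.
\end{proof}

\subsection{Trace on $H^1_{Eis}$}
In this subsection $h=1$ and $N=p^n$ with $p$ inert, so $R$ is a local ring with maximal ideal $pR$. The torus at a primitive vector $x\in\OO^2$ has fundamental group $u_x(N\OO)$. Write $\langle x\rangle$ for the indicator function of $\{\pm x\}\subset V$. Sending the class of $u_x(Nz)$ to $z\langle x\rangle$ identifies
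\[
H_1(\partial X,\R)=W:=\{\text{even functions }V\to\C\}.
\]
The group $\SL(\OO)$ permutes the tori transitively, preserving their orientations and, by \eqref{eq_u}, the coordinate $z$. So the intersection form is a nonzero multiple of $\operatorname{Im}\sum_x\overline{f_1(x)}f_2(x)$.

Let $\Lambda$ be the kernel of $W\to H_1(X,\R)$. By Poincar\'e duality, $\Lambda$ is an isotropic real subspace of half the dimension. A nonzero $f$ has nonzero intersection with $if$, so $W=\Lambda\oplus i\Lambda$. Let $c$ be the antilinear involution of $W$ that fixes $\Lambda$ pointwise, and define a $\C$-linear operator
\[
Af=c(\bar f),\qquad (Af)(x)=\sum_{y\in V}A(x,y)f(y),
\]
where the kernel $A(x,y)$ is taken even in each variable, and is then unique.

By \eqref{eq_u} we have $(\sigma f)(x)=\overline{f(\bar x)}$. This map is antilinear and preserves $\Lambda$, so its traces on $\Lambda$ and $i\Lambda$ are opposite. The $\C$-linear extension of $\sigma|_\Lambda$ to $W$ is $c\sigma$, which has kernel $A(x,\bar y)$. Finally, $H^1_{Eis}(\Gamma,\R)$ is the dual of $W/\Lambda\simeq i\Lambda$. Therefore
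\begin{equation}\label{eq_trace}
\tr(\sigma\mid H^1_{Eis}(\Gamma,\C))=-\sum_{x\in V}A(x,\bar x).
\end{equation}

\begin{lemma}\label{lem_kernel}
There is a function $a:R\to\C$ such that $A(x,y)=a([x,y])$. It satisfies
\begin{equation}\label{eq_curve}
\sum_{y\in M}a([x,y])=\one_M(x)\qquad\text{for all }x\in V.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in\GL(R)$ and put $g'=g/\det g$. Both act on $W$, by $g\langle x\rangle=\langle gx\rangle$. Take a prime element $\varpi\equiv\det g\pmod N$, and lift $g$ to a matrix in $\SL(\OO)\diag(1,\varpi)$. The group $\Gamma\cap g^{-1}\Gamma g$ defines a manifold that covers $X$ in two ways, through the identity and through $g$. The Hecke operator $T$ is transfer along the first covering followed by push-forward along the second. It acts compatibly on $H_1(\partial X,\R)$ and $H_1(X,\R)$, so it preserves $\Lambda$.

We compute $T(z\langle x\rangle)$. The group $\Gamma$ maps onto $\SL(\OO/\varpi)$, and $\Gamma\cap g^{-1}\Gamma g$ is the stabilizer of the line $\ell=\ker(g\bmod\varpi)$. A cusp group has two orbits on $\mathbb P^1(\OO/\varpi)$, of sizes $1$ and $\varpi\bar\varpi$, so two tori lie over the torus at $x$.
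\begin{itemize}
\item One has degree $1$ and belongs to a primitive lift of $x$ that lies in $\ell$ modulo $\varpi$. For this lift $gx/\varpi$ is primitive, and $g$ conjugates $u_x(Nz)$ to $u_{gx/\varpi}(N\varpi z)$.
\item The other belongs to a primitive lift outside $\ell$. It has degree $\varpi\bar\varpi$, so transfer multiplies $z$ by $\varpi\bar\varpi$. For this lift $gx$ is primitive, and $g$ conjugates $u_x(N\varpi\bar\varpi z)$ to $u_{gx}(N\bar\varpi z)$.
\end{itemize}
Hence $T=\bar\varpi g+\varpi g'$ on $W$.

Every ray class modulo $N$ contains a set of prime ideals of positive Dirichlet density \cite[VII.13.2]{Neukirch}, and so infinitely many of prime norm. We can thus make two choices of $\varpi$ whose norms are distinct primes. They are linearly independent over $\R$, since the ratio of their norms is not a rational square. It follows that $\bar wg+wg'$ preserves $\Lambda$, and hence commutes with $c$, for every $w\in\C$:
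\[
w\,cg+\bar w\,cg'=\bar w\,gc+w\,g'c .
\]
So $cg=g'c$, which gives $Ag=g'A$, that is, $A(g'x,gy)=A(x,y)$.

The action $(x,y)\mapsto(g'x,gy)$ preserves $[x,y]$, and we can use it to move $y$ to $(0,1)$. The matrices $\left(\begin{smallmatrix}\lambda&0\\b&1\end{smallmatrix}\right)$ fix this vector and send $x$ to $(x_1,(bx_1+x_2)/\lambda)$. As $R$ is local, $bx_1+x_2$ is a unit for $b=0$ or $b=1$, so we can move $x$ to $(x_1,1)$, where $x_1=[x,y]$. Thus $A(x,y)$ depends only on $[x,y]$.

Finally, the modular curve of $\Gamma\cap\SL(\Z)$, with a circle added at each cusp, is an oriented surface mapping to $X$. Its boundary is, up to one overall sign, the sum of the loops $u_x(N)$ for $x\in M/\pm1$. So $\one_M\in\Lambda$ and $A\one_M=\one_M$, which is \eqref{eq_curve}.
\end{proof}

The rest is a computation with \eqref{eq_curve}. Write $m(B)$ for the mean of $a$ over a subset $B\subset R$.

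\begin{lemma}\label{lem_mean}
Let $\xi\in R^\times$, and let $r$ be the largest integer with $0\le r\leq n$ and $\xi\in R_0+p^rR$. Then $JN^2\,m(\xi R_0)=p^{2r}$.
\end{lemma}

\begin{proof}
Put $B_j=\xi R_0+p^jR$, so that $B_0=R$ and $B_n=\xi R_0$. We use $M=R_0^2\setminus pR_0^2$ and $V=R^2\setminus pR^2$.

For $0\le j<n$, the vector $x=(\xi,p^j\omega\xi)$ is not in $M$, and $y\mapsto[x,y]$ maps $R_0^2$ onto $B_j$. So \eqref{eq_curve} gives
\begin{equation}\label{eq_scale}
m(B_j)=p^{-2}m(pB_j).
\end{equation}
Summing \eqref{eq_curve} over all $x\in V$ and dividing by $J$ gives $N^4\bigl(m(R)-p^{-4}m(pR)\bigr)=1$. By \eqref{eq_scale}, this says $N^4m(B_0)=(1-p^{-2})^{-1}$.

Now let $1\leq j\leq n$, and average \eqref{eq_curve} over $x\in(\xi,0)+p^jR^2$. For each $y\in M$, the value $[x,y]$ is equidistributed on $\xi y_2+p^jR$. The left side therefore becomes
\[
N^2\bigl(m(B_j)-p^{-2}m(pB_{j-1})\bigr)=N^2\bigl(m(B_j)-m(B_{j-1})\bigr).
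\]
The right side is the proportion of these $x$ that lie in $M$, which is $p^{2j}/N^2$ for $j\leq r$ and $0$ for $j>r$. Adding up,
\[
N^4m(B_n)=\frac1{1-p^{-2}}+\sum_{j=1}^rp^{2j}=\frac{p^{2r}}{1-p^{-2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_one}]
Write $x=v+\omega w$ with $v,w\in R_0^2$. Then $[x,\bar x]=\xi[v,w]$ with $\xi=-\sqrt D$, and $x\in V$ exactly when $v\in M$ or $w\in M$. If one of $v,w$ is fixed in $M$ and the other runs over $R_0^2$, then $[v,w]$ is equidistributed on $R_0$. By inclusion--exclusion, Lemma \ref{lem_mean} and \eqref{eq_curve},
\begin{equation}\label{eq_sum}
\sum_{x\in V}a(\xi[v,w])=2JN^2m(\xi R_0)-\sum_{v,w\in M}a([\xi v,w])=2p^{2r}-J\cdot\one_{R_0}(\xi).
\end{equation}
Since $\xi\in\Z-2\omega$, we have $r=0$ for odd $p$ and $r=1$ for $p=2$, and $\xi\in R_0$ only for $N=2$, where $J=3$. So the sum is $2$ for odd $p$, it is $5$ for $N=2$, and it is $8$ for higher powers of $2$. Now apply \eqref{eq_trace} and Lemma \ref{lem_kernel}.
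\end{proof}

\begin{remark}\label{rem_error}
(1) In \cite[\S4.1]{ST}, the matrix of $\sigma$ on Sczech's cocycles has entries $-N^{-2}\phi(s\bar v-t\bar u)$ in the notation used there, where $\phi(z)$ is an exponential in $z-\bar z$. It is asserted that $\phi=1$ on the diagonal $(s,t)=(u,v)$. But $u\bar v-v\bar u$ is purely imaginary, not real. Let $N=p$ be odd, and normalize $\phi$ so that the entries are well defined modulo $\OO$. The diagonal values of $\phi$ then add up to the Gauss sum
\[
\sum_{Z\in M_2(\mathbb F_p)}e^{4\pi i\det Z/p}=p^2
\]
rather than to $p^4$. With this change the computation in \cite{ST} gives $-\frac{p^2+1}{p^2}-\frac{p^2-1}{p^2}=-2$, in agreement with Theorem \ref{thm_one}.

(2) The number $p^2+1$ does occur as a trace of $\tau$. By \eqref{eq_u} we have $(\tau f)(x)=-\overline{f(\beta\bar x)}$, so the trace of $\tau$ on $H^1_{Eis}(\Gamma(p^n),\C)$ is $\sum_xa(x_1\bar x_2+\bar x_1x_2)$. Replacing $x_1$ by $\sqrt D\,x_1$ turns this into \eqref{eq_sum} with $\xi=-D$ and $r=n$. The trace is therefore $p^{2n}+p^{2n-2}$.
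\end{remark}

\section{Asymptotic lower bounds}\label{sec_bounds}

We return to arbitrary $h$, $k$ and $N$ prime to $D$. The boundary cohomology has dimension of order $N^4$, while Proposition \ref{prop_lef} gives only $N^3$. So we need cancellation in the Eisenstein trace. The usual orthogonality argument for characters of finite groups provides it.

\begin{lemma}\label{lem_schur}
We have $|\tr(\sigma\mid H^1_{Eis}(\Gamma(N),E_{k,k}))|\leq2h\,d(N)N^{5/2}$.
\end{lemma}

\begin{proof}
The finite group $G\rtimes\langle\sigma\rangle$ acts on $H=H^1_{Eis}$. On $\End(H)$, consider the average over $g\in G$ of conjugation by $g\sigma$. This operator has image $\End_G(H)$ and is an involution there. Taking its trace gives
\[
\frac1{|G|}\sum_{g\in G}|\tr(g\sigma\mid H)|^2\leq\dim\End_G(H).
\]
Among the elements $g\sigma$ are the $|G|/|\SL(R_0)|\geq|G|/N^3$ conjugates of $\sigma$. Hence $\tr(\sigma\mid H)^2\leq N^3\dim\End_G(H)$.

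Now $H$ is a direct summand of the $G$-module $H^1(\partial X,E)$, which is a sum of planes indexed by the cusps. A $G$-endomorphism of this module is determined by one $2\times2$ block for each orbit of pairs of cusps. So $\dim\End_G(H)\leq4h^2\,|G\backslash(V\times V)|$. Each orbit in $V\times V$ contains a pair $((1,0),y)$, in which $y_1$ matters only modulo $y_2$. The number of orbits is thus at most
\[
\sum_{y_2\in R}|R/y_2R|\leq\sum_{I}|I|\cdot|R/I|\leq d(N)^2N^2,
\]
where $I$ runs over the ideals of $R$, of which there are at most $d(N)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bounds}]
Let $N\geq3$, and let $T_i$ be the trace of $\sigma$ on $H^i_{Eis}$. The spaces $H^1_{cusp}$ and $H^2_{cusp}$ are Poincar\'e dual, so $\sigma$ has opposite traces on them. Hence
\[
L(\sigma)=\delta-T_1+T_2-2\tr(\sigma\mid H^1_{cusp}).
\]
Proposition \ref{prop_lef} and Theorem \ref{thm_two} now give
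\[
\dim H^1_{cusp}\geq\tr(\sigma\mid H^1_{cusp})\geq\frac{(k+1)NJ}{12}-2^{t-2}J+\delta-\frac{T_1}2 .
\]
Part (1) follows from Lemma \ref{lem_schur}, because $2^{t-1}\leq h$ and $\frac35N^2<N^2/\zeta(2)\leq J\leq N^2$. In part (3) we have $t=\delta=1$, and $T_1=-2$ by Theorem \ref{thm_one}.

Since $d(p^n)=n+1$, part (2) follows from part (1), except for the growth in $k$ at level $2$. There Proposition \ref{prop_lef} shows that $H^*(X,E)$ has total dimension at least $k+1$. The dimension of the boundary cohomology does not depend on $k$, and $\dim H^1_{cusp}=\dim H^2_{cusp}$. So $\dim H^1_{cusp}\geq k/2-O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} D. Banerjee and P. Vishwakarma, \emph{Two results on Eisenstein part of homology and cohomology groups of Bianchi modular groups}, arXiv:2305.02436.

\bibitem{CE} F. Calegari and M. Emerton, \emph{Bounds for multiplicities of unitary representations of cohomological type in spaces of cusp forms}, Ann. of Math. \textbf{170} (2009), 1437--1446.

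\bibitem{FGT} T. Finis, F. Grunewald and P. Tirao, \emph{The cohomology of lattices in $\mathrm{SL}(2,\C)$}, Experiment. Math. \textbf{19} (2010), 29--63.

\bibitem{Harder75} G. Harder, \emph{On the cohomology of $\mathrm{SL}(2,\OO)$}, in: Lie groups and their representations (Budapest, 1971), Halsted, New York, 1975, 139--150.

\bibitem{Harder87} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL$}, Invent. Math. \textbf{89} (1987), 37--118.

\bibitem{Ito1} H. Ito, \emph{A function on the upper half space which is analogous to the imaginary part of $\log\eta(z)$}, J. Reine Angew. Math. \textbf{373} (1987), 148--165.

\bibitem{Ito2} H. Ito, \emph{On a property of elliptic Dedekind sums}, J. Number Theory \textbf{27} (1987), 17--21.

\bibitem{KS} S. Kionke and J. Schwermer, \emph{On the growth of the first Betti number of arithmetic hyperbolic $3$-manifolds}, arXiv:1204.3750.

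\bibitem{Marshall} S. Marshall, \emph{Bounds for the multiplicities of cohomological automorphic forms on $\GL$}, Ann. of Math. \textbf{175} (2012), 1629--1651.

\bibitem{Neukirch} J. Neukirch, \emph{Algebraic Number Theory}, Springer, Berlin, 1999.

\bibitem{Rohlfs78} J. Rohlfs, \emph{Arithmetisch definierte Gruppen mit Galoisoperation}, Invent. Math. \textbf{48} (1978), 185--205.

\bibitem{Rohlfs85} J. Rohlfs, \emph{On the cuspidal cohomology of the Bianchi modular groups}, Math. Z. \textbf{188} (1985), 253--269.

\bibitem{Sczech} R. Sczech, \emph{Dedekindsummen mit elliptischen Funktionen}, Invent. Math. \textbf{76} (1984), 523--551.

\bibitem{ST} M. H. \c{S}eng\"un and S. T\"urkelli, \emph{On the dimension of cohomology of Bianchi groups}, arXiv:1204.0470. All statements and numbering are quoted from this version. See also \emph{Lower bounds on the dimension of the cohomology of Bianchi groups via Sczech cocyles}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 237--260.

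\bibitem{Serre} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL$}, Ann. of Math. \textbf{92} (1970), 489--527.

\end{thebibliography}

\end{document}
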